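\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\vn}{\mathbin{\overline{\otimes}}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title[A characterization of the rho class]{A characterization of the rho class in bivariant $K$-theory with $\R/\Z$-coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a representation $\alpha:\Gamma\to U_n$ and a $\Gamma$-algebra $A$ with property (KFP), Antonini, Azzali and Skandalis construct a class $\rho^A_\alpha\in KK^{1,\Gamma}_{\R/\Z}(A,A)$. Their main theorem states that it does not depend on the choices made. We give a short proof: all choices solve a single equation, written in terms of the identity function of $U_n$, and this equation has at most one solution. Naturality of the class follows formally.

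We also reprove that free and proper algebras have property (KFP). The argument is elementary and uses no index theory.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\alpha:\Gamma\to U_n$ be a representation of the fundamental group of a closed manifold $V$. Atiyah, Patodi and Singer attached to it a class in $K^1(V;\R/\Z)$ which computes rho invariants modulo $\Z$ \cite{APS}. Antonini, Azzali and Skandalis recovered this class from two properties of the Mishchenko bundle with fibre a suitable ${\rm II}_1$-factor: it absorbs the flat bundle of $\alpha$, and it is trivial \cite{AAS14}. They deduced the second property from Atiyah's $L^2$-index theorem \cite{Ati}.

In \cite{AAS16} they turned this triviality into a definition. A $\Gamma$-algebra $A$ has \emph{property} (KFP) if the group trace acts as the identity on $KK^\Gamma_\R(A,A)$. For such an algebra they choose a ${\rm II}_1$-factor $N$, a representation $\lambda$ of $\Gamma$ in $N$, a homotopy $X$ expressing (KFP), and a unitary $u$ by which $\lambda$ absorbs $\alpha$. They then glue two copies of $X$ along $u$. The main theorem \cite[Theorem 2.7]{AAS16} says that the resulting class
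\[
\rho^A_\alpha\in KK^{1,\Gamma}_{\R/\Z}(A,A)
\]
is independent of $N$, $\lambda$, $X$ and $u$.

The proof in \cite{AAS16}, which is the only one we know, compares the choices with each other. It establishes a cocycle identity for gluing, uses it repeatedly to change $X$, and treats the change of factor separately. Naturality in $A$ requires a further argument, with Kasparov products of cycles having prescribed boundary values.

\medskip
Here we compare every choice with one fixed class. Let $W=L^\infty(U_n)$, and let $C_L$ denote the cone of the unit $\C\to L$. The identity function $v$ of $U_n$ defines a \emph{tautological class} $r_\alpha\in KK^\Gamma(\C,C_W)$. We show (Theorem \ref{main}) that $\rho^A_\alpha$ is the only class with a representative $x\in KK^\Gamma(A,A\otimes C_N)$ such that
\[
x \ \text{ and }\ 1_A\otimes r_\alpha\ \text{ have the same image in }\ KK^\Gamma(A,A\otimes C_{N\vn W}).
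\]
There are two steps.
\begin{itemize}
\item Every glued class has this property. Over $N\vn W$ one can deform $u$ to $v$. The entries of $v$ are central, so $v$ can be used to glue any cycle at all, and $X$ may be contracted to its initial value.
\item Under (KFP), passing from $N$ to $N\vn W$ loses no information with $\R/\Z$-coefficients. This is a short diagram chase.
\end{itemize}
No identity between different gluings has to be computed, all choices are treated at once, and naturality is read off from the characterization.

\medskip
We also reprove the theorem that supplies the examples: free and proper algebras have property (KFP) \cite[Theorem 3.10]{AAS16}. The original proof uses Atiyah's theorem, the Baum--Douglas model of $K$-homology, the universal coefficient theorem and a mapping telescope. We replace these by a $2\times2$ matrix which allows one to patch two local trivializations of the Mishchenko bundle. The outcome is an actual isomorphism of bimodules, over a factor depending only on $\Gamma$. Over a compact base, other approaches to the underlying $K$-theoretic statement use Chern characters \cite{Sch,KP} or acyclic groups \cite{CM}.

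\medskip
We take definitions from \cite{AAS16}, but assume none of its statements about the rho class or about proper algebras. Several ideas are borrowed. The gluing construction and Lemmas \ref{factor} and \ref{connected} come from \cite{AAS16}. The crossed product of $W$ and the unitary $v$ appear in \cite{AAS14}, and the frame bundle with its Haar measure was used for eta invariants in \cite{DHK}. The bimodule in the proof of Proposition \ref{injective} is the one attached to an invariant trace in \cite[\S2.4]{AAS20}. In Section \ref{examples}, the matrix is the product of \cite{ABS}, the cancellation is an explicit case of \cite[\S2.1]{AAS14}, and the enlargement of $\Gamma$ is modelled on the mitotic groups of \cite{BDH}. That the trace is idempotent was already exploited in \cite[Lemma 3.9]{AAS16}, to pass from cocompact to general actions.

\medskip
The text is organized as follows.
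\begin{itemize}
\item Section \ref{prelim} recalls the coefficients, property (KFP) and the gluing construction.
\item Section \ref{rho} contains the characterization of the rho class and the proof of the main theorem.
\item Section \ref{examples}, which is independent of Section \ref{rho}, deals with free and proper algebras.
\end{itemize}

\section{Preliminary constructions}\label{prelim}

\subsection{Conventions}

\begin{itemize}
\item $\Gamma$ is a countable discrete group, and $A,B$ are separable $\Gamma$-algebras. Von Neumann algebras have separable predual. The letters $M,N,Q$ stand for ${\rm II}_1$-factors with trivial action.
\item $\otimes$ is the minimal tensor product, $\vn$ is the von Neumann tensor product, and $SL=C_0((0,1),L)$. The unit map of a unital algebra $L$ is $i_L:\C\to L$.
\item $KK^\Gamma$ is Kasparov's group of homotopy classes of cycles. We use the usual properties of the Kasparov product, including its commutativity over $\C$ \cite[Theorem 2.14]{Kas}.
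\item A representation $\alpha:\Gamma\to U_n$ is fixed. We write $V_\alpha$ for $\C^n$ with the action $\alpha$, and $V_n$ for $\C^n$ with the trivial action.
\item A representation $\lambda$ of $\Gamma$ in the unitary group $\cU(N)$ is \emph{tracial} if ${\rm tr}_N(\lambda_g)=0$ for $g\neq e$. We write $P_\lambda$ for the Hilbert $N$-module $N$ with $\Gamma$ acting by left multiplication by $\lambda$.
\end{itemize}

\subsection{Cones and coefficients}

For a unital $\Gamma$-algebra $L$, the mapping cylinder, the double cylinder and the cone of $i_L$ are
\begin{gather*}
Z_L=\{f\in C([0,1],L);\ f(0)\in\C\},\\
D_L=\{f\in Z_L;\ f(1)\in \C\},\qquad C_L=\{f\in Z_L;\ f(1)=0\}.
\end{gather*}
Given a unital equivariant inclusion $L\subset L'$, we denote by $x^{L'}$ the image of a cycle or class $x$ under the induced change of coefficients. We need two standard facts, both natural in $L$ (see \cite{CS}, and \cite[\S2]{MN} for the equivariant setting). First, the Puppe sequence
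\begin{equation}\label{puppe}
\begin{split}
KK^\Gamma(A,B\otimes S\C)&\xrightarrow{\ (i_L)_*\ }KK^\Gamma(A,B\otimes SL)\\
&\xrightarrow{\ h\ }KK^\Gamma(A,B\otimes C_L)\xrightarrow{\ p\ }KK^\Gamma(A,B)
\end{split}
\end{equation}
is exact, where $h$ is induced by inclusion and $p$ by evaluation at $0$. Second, $D_L$ is an extension of $\C$ by $C_L$, split by the constant functions. This gives a projection
\[
\Theta:KK^\Gamma(A,B\otimes D_L)\longrightarrow KK^\Gamma(A,B\otimes C_L),\qquad p\circ\Theta=(\ev_0)_*-(\ev_1)_*.
\]

By definition \cite[\S1]{AAS16}, $KK^\Gamma_\R(A,B)$ and $KK^{1,\Gamma}_{\R/\Z}(A,B)$ are the inductive limits of $KK^\Gamma(A,B\otimes M)$ and $KK^\Gamma(A,B\otimes C_M)$ over all ${\rm II}_1$-factors and unital embeddings. The Bockstein map $\partial:KK^{1,\Gamma}_{\R/\Z}(A,B)\to KK^\Gamma(A,B)$ is induced by $p$. The group trace is represented in $KK^\Gamma_\R(\C,\C)$ by the modules $P_\lambda$ with $\lambda$ tracial, so property (KFP) reads as follows.

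\begin{dfn}
The algebra $A$ has \emph{property} (KFP) if, for some $N$ and some tracial $\lambda:\Gamma\to\cU(N)$,
\begin{equation}\label{KFP}
1_A\otimes[P_\lambda]=1_A\otimes[i_N]\quad\text{in }KK^\Gamma(A,A\otimes N).
\end{equation}
\end{dfn}

\subsection{The glued cycle}\label{gluing}

Cut $[0,1]$ in the middle and reverse the second half. This identifies $D_L$ with $\{(f,f')\in Z_L\times Z_L;\ f(1)=f'(1)\}$.

Let $X=(E,F)$ be an equivariant $(A,B\otimes Z_L)$-cycle. Evaluation gives an $(A,B)$-cycle $X_0$, an $(A,B\otimes L)$-cycle $X_1=(E_1,F_1)$, and a surjection $\xi\mapsto\xi_1$ from $E$ to $E_1$. A \emph{gluing map} for $X$ is a unitary equivalence of equivariant cycles $w:X_1\otimes V_n\to X_1\otimes V_\alpha$. Put
\[
G(X,w)=\{(\xi,\eta)\in (E\otimes V_\alpha)\times(E\otimes V_n);\ \xi_1=w\eta_1\},
\]
with the operator $F\otimes1$ on both components. In \cite{AAS16} this is denoted by $(E\otimes V_\alpha,F\otimes 1)\diamond_w(E\otimes V_n,F\otimes 1)$.

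It is an $(A,B\otimes D_L)$-cycle, because a pair of compact operators whose values at $1$ correspond under $w$ is compact on $G(X,w)$. Indeed, $G(X,w)$ surjects onto $E_1\otimes V_n$, so after subtracting a compact operator of $G(X,w)$ both values are zero. The two operators are then approximated using vectors that vanish at $1$, and these lie in $G(X,w)$.

Gluing commutes with changes of $B$ and of $L$: the natural comparison map is isometric, $C[0,1]$-linear and has dense range in each fibre. Applying this to the evaluations $B[0,1]\to B$, we see that a homotopy of pairs $(X,w)$ gives a homotopy of glued cycles.

\section{The tautological class and the $\rho$ class}\label{rho}

\subsection{The identity function of $U_n$}

Let $W=L^\infty(U_n)$, with the Haar trace and the action $g(f)(k)=f(\alpha_g^{-1}k)$. The unitary $v\in M_n(W)$ given by $v(k)=k$ satisfies
\begin{equation}\label{v}
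g(v)=\alpha_g^{-1}v\qquad(g\in\Gamma).
\end{equation}

Suppose that $W$ is contained, unitally and equivariantly, in the centre of $L$. Then
\begin{equation}\label{every}
v\ \text{ is a gluing map for \emph{every} }(A,B\otimes Z_L)\text{-cycle.}
\end{equation}
Indeed, the entries of $v$ are central multipliers of $B\otimes L$. They act on $E_1$ through its right module structure and commute with all adjointable operators. Equivariance is \eqref{v}.

\begin{dfn}
The \emph{tautological class} is $r_\alpha=\Theta[G((Z_W,0),v)]\in KK^\Gamma(\C,C_W)$.
\end{dfn}

Note that $p(r_\alpha)=[\alpha]-n$. We shall use two easy lemmas.

\begin{lem}\label{factor}
If $A$ has property {\rm(KFP)}, there are a ${\rm II}_1$-factor $Q$ containing $W$ and a tracial $\mu:\Gamma\to\cU(Q)$ such that $\mu_gf\mu_g^*=g(f)$ for $f\in W$ and $1_A\otimes[P_\mu]=1_A\otimes[i_Q]$.
\end{lem}
\begin{proof}
Take $N,\lambda$ as in \eqref{KFP}. Both $N$ and the von Neumann crossed product $W\rtimes\Gamma$ contain the group von Neumann algebra of $\Gamma$, with its canonical trace. Their amalgamated free product is again tracial \cite{Po}, and so embeds in a ${\rm II}_1$-factor $Q$, preserving the trace \cite{Dy}. Let $\mu$ be the image of $\lambda$, and push \eqref{KFP} forward to $Q$.
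\end{proof}

\begin{lem}\label{connected}
Let $\beta$ be an action of $\Gamma$ on a von Neumann algebra $L$. Two unitaries of $M_n(L)$ satisfying $\beta_g(w)=\alpha_g^{-1}w$ for all $g$ are joined by a norm continuous path of such unitaries.
\end{lem}
\begin{proof}
If $w,w'$ are the two unitaries, $w^*w'$ lies in the von Neumann algebra of fixed points. So $w^*w'=e^{ia}$ with $a$ selfadjoint and fixed, and $s\mapsto we^{isa}$ is the required path.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{injective}
Assume that $B$ has property {\rm(KFP)}. Let $x\in KK^\Gamma(A,B\otimes C_M)$ and $x'\in KK^\Gamma(A,B\otimes C_{M'})$. If some $r\in KK^\Gamma(A,B\otimes C_W)$ satisfies
\[
x^{M\vn W}=r^{M\vn W}\qquad\text{and}\qquad x'^{\,M'\vn W}=r^{M'\vn W},
\]
then $x$ and $x'$ have the same image in $KK^{1,\Gamma}_{\R/\Z}(A,B)$.
\end{prop}
\begin{proof}
Passing to $M\vn M'$ and taking the difference, it suffices to show that $x^{M\vn W}=0$ implies that $x$ vanishes in the limit.

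We use \eqref{puppe} for $M$ and for $M\vn W$. Since $p(x)=p(x^{M\vn W})=0$, we have $x=h(z)$ with $z\in KK^\Gamma(A,B\otimes SM)$. Since $h(z^{M\vn W})=0$, the class $z^{M\vn W}$ comes from some $y\in KK^\Gamma(A,B\otimes S\C)$. Replacing $z$ by $z-y^M$ does not change $h(z)$, so we may assume $z^{M\vn W}=0$.

Take $Q,\mu$ as in Lemma \ref{factor}, applied to $B$. Let $H$ be the Hilbert module $M\vn Q$, with $\Gamma$ acting by left multiplication by $1\otimes\mu$. It is an equivariant $(M\vn W,M\vn Q)$-bimodule, so inducing $z$ along $H$ gives $0$. On the other hand, as an $(M,M\vn Q)$-bimodule, $H$ is induced from $M\otimes P_\mu$ by the map $M\otimes Q\to M\vn Q$. Hence this map kills
\[
z\otimes[P_\mu]=z\otimes_B(1_B\otimes[P_\mu])=z\otimes_B(1_B\otimes[i_Q])=z\otimes[i_Q].
\]
In other words $z^{M\vn Q}=0$, and therefore $x^{M\vn Q}=0$.
\end{proof}

\subsection{Construction of the class}

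The choices made in \cite{AAS16} are the following.

\begin{dfn}
A \emph{gluing datum} for $A$ is a quadruple $(N,\lambda,X,u)$, where
\begin{itemize}
\item $\lambda:\Gamma\to\cU(N)$ is a tracial representation in a ${\rm II}_1$-factor;
\item $X$ is an $(A,A\otimes Z_N)$-cycle with $X_0=(A,0)$ and $X_1=(A\otimes P_\lambda,0)$;
\item $u\in M_n(N)$ is a unitary with $(\alpha_g\otimes\lambda_g)u=u(1\otimes\lambda_g)$ for all $g$, that is, $\lambda_gu\lambda_g^*=\alpha_g^{-1}u$.
\end{itemize}
\end{dfn}

The last condition says that left multiplication by $u$ is a gluing map for $X$. If $A$ has property (KFP), gluing data exist. Take $Q,\mu$ from Lemma \ref{factor} and $u=v$. There is a homotopy from $(A\otimes Q,0)$ to $(A\otimes P_\mu,0)$, and its vectors with initial value in $A\otimes 1$ form a suitable cycle $X$.

\begin{prop}\label{solves}
Let $(N,\lambda,X,u)$ be a gluing datum. Then $x=\Theta[G(X,u)]$ satisfies
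\begin{equation}\label{char}
x^{N\vn W}=(1_A\otimes r_\alpha)^{N\vn W}.
\end{equation}
\end{prop}
\begin{proof}
Put $L=N\vn W$. The end of $X^L$ is $A\otimes L$, with zero operator and with the action $a\otimes\xi\mapsto g(a)\otimes\lambda_g\,g(\xi)$. Put $\beta_g(\xi)=\lambda_g\,g(\xi)\lambda_g^*$ for $\xi\in L$. Every unitary $w\in M_n(L)$ with $\beta_g(w)=\alpha_g^{-1}w$ for all $g$ is a gluing map for $X^L$. Both $u$ and $v$ satisfy this condition, so Lemma \ref{connected} gives
\[
[G(X,u)]^L=[G(X^L,u)]=[G(X^L,v)].
\]
The endomorphisms $f\mapsto f(s\,\cdot)$ of $Z_L$, for $s\in[0,1]$, join $f\mapsto f(0)$ to the identity. Since $X_0=(A,0)$, they give a homotopy from $(A\otimes Z_L,0)$ to $X^L$. By \eqref{every} with $B=A[0,1]$, the unitary $v$ is a gluing map for this homotopy. Therefore
\[
[G(X^L,v)]=[G((A\otimes Z_L,0),v)]=\bigl(1_A\otimes[G((Z_W,0),v)]\bigr)^L.
\]
Now apply $\Theta$.
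\end{proof}

Parts (2) and (3) of the next statement are \cite[Theorem 2.7]{AAS16}.

\begin{theorem}\label{main}
Let $A$ be a $\Gamma$-algebra with property {\rm(KFP)}.
\begin{enumerate}
\item There is exactly one class $\rho^A_\alpha\in KK^{1,\Gamma}_{\R/\Z}(A,A)$ which has, for some $N$, a representative $x\in KK^\Gamma(A,A\otimes C_N)$ satisfying \eqref{char}.
\item For a gluing datum $(N,\lambda,X,u)$, the class $[G(X,u)]\in KK^\Gamma(A,A\otimes D_N)$ is independent of $u$.
\item The image of $\Theta[G(X,u)]$ in $KK^{1,\Gamma}_{\R/\Z}(A,A)$ is $\rho^A_\alpha$. In particular it is independent of $N$, $\lambda$, $X$ and $u$.
\end{enumerate}
\end{theorem}
\begin{proof}
Gluing data exist, and each of them gives a solution of \eqref{char} by Proposition \ref{solves}. Any two solutions agree in the limit by Proposition \ref{injective}. This proves (1) and (3). Part (2) is Lemma \ref{connected} for $L=N$ and $\beta={\rm Ad}\,\lambda$.
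\end{proof}

\subsection{Boundary and naturality}

We now recover \cite[Propositions 2.9 and 2.12]{AAS16} without going back to cycles.

\begin{prop}
Let $A$ and $B$ have property {\rm(KFP)}.
\begin{enumerate}
\item $\partial\rho^A_\alpha=1_A\otimes([\alpha]-n)$.
\item $\rho^A_\alpha\otimes_Ay=y\otimes_B\rho^B_\alpha$ for every $y\in KK^\Gamma(A,B)$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), apply $p$ to \eqref{char}. For (2), let $x_A$ and $x_B$ be solutions of \eqref{char} for $A$ and $B$. As the product over $\C$ is commutative,
\[
(1_A\otimes r_\alpha)\otimes_Ay=y\otimes r_\alpha=y\otimes_B(1_B\otimes r_\alpha).
\]
So Proposition \ref{injective} applies to $x_A\otimes_Ay$ and $y\otimes_Bx_B$, with $r=y\otimes r_\alpha$.
\end{proof}

\section{Examples: free and proper algebras}\label{examples}

\subsection{A factor depending only on $\Gamma$}

We begin by making the absorption property of the regular representation hold inside one factor.

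\begin{lem}\label{absorb}
There exist a ${\rm II}_1$-factor $N$, a tracial $\lambda:\Gamma\to\cU(N)$ and unital $*$-homomorphisms $m:N\otimes N\to N$ and $\kappa:M_3(N)\to N$ such that:
\begin{enumerate}
\item the representations $\lambda'=m(\lambda\otimes1)$, $\lambda''=m(1\otimes\lambda)$ and $\lambda'\lambda''$ are unitarily conjugate to $\lambda$ in $N$;
\item $\kappa(1_3\otimes\lambda_g)=\lambda_g$ for all $g$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Sigma$ be the group of permutations of $\Omega=\Gamma\times\mathbb N$, and embed $\Gamma$ in $\Sigma$ by left translations. A bijection $\Omega\times\Omega\to\Omega$ gives an injective homomorphism $m_0:\Sigma\times\Sigma\to\Sigma$. The three actions $m_0(g,e)$, $m_0(e,g)$ and $m_0(g,g)$ of $\Gamma$ on $\Omega$ are free with infinitely many orbits. Each is therefore conjugate in $\Sigma$ to the given action.

Let $\Lambda$ be the smallest subgroup of $\Sigma$ which contains $\Gamma$, three such conjugating permutations and all transpositions, and which satisfies $m_0(\Lambda\times\Lambda)\subset\Lambda$. It is countable. Conjugating by transpositions shows that its nontrivial conjugacy classes are infinite, so its von Neumann algebra $\mathcal L(\Lambda)$ is a ${\rm II}_1$-factor.

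Put $N=\mathcal L(\Lambda)\vn R$, where $R$ is the hyperfinite ${\rm II}_1$-factor, and let $\lambda$ be the canonical representation of $\Gamma$ in $\mathcal L(\Lambda)$. The map $m$ comes from $m_0$ and $R\vn R\simeq R$. The map $\kappa$ comes from $M_3(R)\simeq R$.
\end{proof}

These objects are fixed from now on.

\subsection{Trivializing the Mishchenko bundle}

Let $Y$ be a locally compact Hausdorff space with a free and proper action of $\Gamma$. A \emph{trivialization} on an invariant open set $O$ is a norm continuous map $\psi:O\to\cU(N)$ with $\psi(gy)=\lambda_g\psi(y)$. Call a continuous function $f:Y/\Gamma\to[0,\infty)$ \emph{good} if there is a trivialization on the preimage $O_f$ of $\{f>0\}$.

\begin{lem}\label{sum}
If $f_1$ and $f_2$ are good, so is $f_1+f_2$.
\end{lem}
\begin{proof}
Let $\psi_j$ be a trivialization on $O_{f_j}$. On $O=O_{f_1+f_2}$ put $a_j=(f_j/(f_1+f_2))^{1/2}\psi_j$, extended by zero. These functions are continuous and normal, and
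\[
a_j(gy)=\lambda_ga_j(y),\qquad a_1^*a_1+a_2^*a_2=1.
\]
For a representation $\pi:\Gamma\to\cU(N)$, let $\mathcal P_\pi$ be the Hilbert module $C_0(O,N)$ with the action $(g\xi)(y)=\pi_g\xi(g^{-1}y)$. Write $\mathcal I=\mathcal P_1$ and $\mathcal P=\mathcal P_\lambda$, and let $\simeq$ denote equivariant unitary isomorphism.

The map $\xi\mapsto(a_1^*\xi,a_2^*\xi)$ is an equivariant adjointable isometry $\mathcal P\to\mathcal I^2$. So there is an equivariant module $\mathcal R$ with
\begin{equation}\label{summand}
\mathcal P\oplus\mathcal R\simeq\mathcal I^2.
\end{equation}
Next put $b_1=m(a_1\otimes1)$ and $b_2=m(1\otimes a_2)$. Since the two copies of $N$ commute, the matrix
\[
\Psi=\begin{pmatrix}b_1&-b_2^*\\ b_2&b_1^*\end{pmatrix}
\quad\text{is unitary, and}\quad
\Psi(gy)=\begin{pmatrix}\lambda'_g&0\\0&\lambda''_g\end{pmatrix}\Psi(y)\begin{pmatrix}1&0\\0&\lambda'_g\lambda''_g\end{pmatrix}^{\!*}.
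\]
Thus $\mathcal I\oplus\mathcal P_{\lambda'\lambda''}\simeq\mathcal P_{\lambda'}\oplus\mathcal P_{\lambda''}$. By Lemma \ref{absorb}(1) this becomes
\begin{equation}\label{koszul}
\mathcal I\oplus\mathcal P\simeq\mathcal P^2.
\end{equation}
Combining \eqref{summand} and \eqref{koszul}, we get
\[
\mathcal P^3\simeq\mathcal I\oplus\mathcal P^2\simeq\mathcal I^2\oplus\mathcal P\simeq\mathcal P^2\oplus\mathcal R\simeq\mathcal I\oplus\mathcal P\oplus\mathcal R\simeq\mathcal I^3 .
\]
An isomorphism $\mathcal I^3\to\mathcal P^3$ is a unitary multiplier of $C_0(O,M_3(N))$. As $N$ is unital, it is a norm continuous map $\psi:O\to\cU(M_3(N))$, and equivariance means $\psi(gy)=(1_3\otimes\lambda_g)\psi(y)$. Then $\kappa\circ\psi$ is a trivialization on $O$.
\end{proof}

\begin{prop}\label{trivial}
If $Y$ is $\sigma$-compact, there is a trivialization on $Y$.
\end{prop}
\begin{proof}
The map $Y\to Y/\Gamma$ is a covering. A function $f\geq0$ supported in an evenly covered open set is good: its set $O_f$ has the form $\Gamma\times T$, and we take $\psi(g,t)=\lambda_g$. By a partition of unity and Lemma \ref{sum}, every $f\geq0$ with compact support is good.

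Choose a proper continuous map $\ell:Y/\Gamma\to[0,\infty)$, and put $f_k=\max(0,1-|\ell-k|)$ for integers $k\geq0$. Each $f_k$ is good. The open sets $O_{f_k}$ with $k$ of a given parity are disjoint, so $\sum_kf_{2k}$ and $\sum_kf_{2k+1}$ are good. By Lemma \ref{sum} so is their sum, which is $1$.
\end{proof}

\subsection{If $A$ is free and proper}

A $\Gamma$-algebra $A$ is \emph{free and proper} if there is a nondegenerate equivariant morphism from $C_0(Y)$ to the centre of the multiplier algebra of $A$, for some $Y$ as above. (In \cite{AAS16} one free space and one proper space are allowed; they can be replaced by their product.)

\begin{theorem}
If $A$ is free and proper, the equivariant $(A,A\otimes N)$-bimodules $A\otimes N$ and $A\otimes P_\lambda$ are unitarily isomorphic. In particular $A$ has property {\rm(KFP)}.
\end{theorem}
\begin{proof}
As $A$ is separable, some sequence in $C_c(Y)$ acts on $A$ as an approximate unit. Replace $Y$ by the saturation of the open set where these functions do not all vanish. Then $Y$ is $\sigma$-compact, and Proposition \ref{trivial} gives a trivialization $\psi$.

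The nondegenerate morphism from $C_0(Y)\otimes N$ to the multipliers of $A\otimes N$ sends $\psi$ to a unitary multiplier $\widehat\psi$. It commutes with $A\otimes1$ and satisfies $\lambda_g\,g(\widehat\psi)=\widehat\psi$. Left multiplication by $\widehat\psi$ is the required isomorphism, and \eqref{KFP} follows.
\end{proof}

\end{document}
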